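\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Balls}{\mathsf{Balls}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Strong odd colorings in hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk proved that for every $d$, graphs from a class of bounded expansion have proper colorings with boundedly many colors such that each ball of radius $d$ contains each color zero times or an odd number of times. We determine exactly which hereditary classes of bipartite graphs have this property. They are the classes that exclude a half-graph, a co-matching and, for every $r$, the $r$-subdivisions of all graphs of sufficiently large average degree. Such classes may be dense and need not be monadically dependent. For radius one we also characterize bounded strong odd chromatic number among all hereditary classes of linear neighborhood complexity, bipartite or not. Here a new obstruction appears, derived from shift graphs. In both settings Pilipczuk's sufficient conditions on set systems, including bounded subchromatic number, turn out to be necessary.
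\end{abstract}

\section{Introduction}

A coloring of the universe of a set system is \emph{strong odd} if every set of the system contains every color zero times or an odd number of times. A \emph{strong odd coloring of a graph}, as introduced by Kwon and Park~\cite{KP}, is a proper coloring that is strong odd on the open neighborhoods. In either case, the least possible number of colors is the \emph{strong odd chromatic number}. It is bounded on planar graphs by a result of Caro et al.~\cite{CPST}, on proper minor-closed classes by Goetze et al.~\cite{GKKPPU}, and on classes of bounded expansion by Pilipczuk~\cite{Pil}. Choi and Chu~\cite{CC} recently bounded it for maximum average degree below $4-\varepsilon$.

Pilipczuk's theorem holds for balls of any fixed radius. He deduced it from a statement on set systems: it suffices to bound the semi-ladder index, the 2VC dimension, and the subchromatic number of all induced subsystems (Theorem~\ref{thm:pil} below). He then proposed characterizing the hereditary classes of set systems with bounded strong odd chromatic number, and asked to what extent the subchromatic number is needed.

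\medskip

Our main result finds the exact range of validity of his theorem for bipartite graphs. It also identifies the structure behind the colorings. A family of sets is \emph{laminar} if any two members are disjoint or nested, and its \emph{depth} is the largest number of nonempty members in a chain. A coloring of a set system is \emph{$t$-laminar} if it has at most $t$ colors and the traces of the sets on each color class form a laminar family of depth at most $t$. A class of set systems is \emph{piecewise laminar} if for some $t$, all its members have $t$-laminar colorings. The remaining definitions are in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:main}
For a hereditary class $\Cc$ of bipartite graphs, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $d$ there is $c$ such that every graph in $\Cc$ has a proper $c$-coloring that is strong odd on the balls of radius $d$.
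\item $\Cc$ excludes a half-graph and a co-matching, and for every $r\geq 1$ the graphs whose $r$-subdivision belongs to $\Cc$ have bounded average degree.
\item For every $d$, the class $\Balls_d(\Cc)$ is piecewise laminar.
\item For every $d$, the hereditary closure of $\Balls_d(\Cc)$ has bounded semi-ladder index, 2VC dimension, and subchromatic number.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} implies Pilipczuk's theorem for arbitrary graphs. Indeed, the radius-$d$ balls of a graph $G$ are traces of radius-$d$ balls in the bipartite incidence graph of the closed neighborhoods of $G$, and passing to this graph preserves bounded expansion. Condition~(ii), however, is much more general. By a theorem of Dvo\v{r}\'ak~\cite{DvInd} it amounts to bounded expansion when some biclique is excluded as a subgraph, but it also allows large bicliques.

For instance, its second part holds whenever the class excludes all induced subdivisions of a fixed graph, since graphs of large average degree contain large clique subdivisions. For another example, take the $5$-subdivision of $K_n$, number the inner vertices of each subdivided edge $1,\dots,5$, and join all vertices numbered $1$ to all vertices numbered $4$. These graphs exclude large half-graphs and co-matchings, and each of their $C_4$-free induced subgraphs becomes a forest after deleting one vertex. So their hereditary closure satisfies~(ii). It is not monadically dependent, and hence lies outside the reach of the transduction arguments of~\cite{Pil}.

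\medskip

For radius one there is a further obstruction. For an oriented graph $D$, let $\Sh(D)$ be the bipartite graph with vertices $a_e,b_e$ for every arc $e$, in which
\[
a_eb_f\text{ is an edge}\quad\Longleftrightarrow\quad e=f\ \text{ or }\ \mathrm{head}(e)=\mathrm{tail}(f).
\]
We also view $\Sh(D)$ as the set system with elements $a_e$ and sets $N(b_f)$.

\begin{theorem}\label{thm:sets}
Let $\Cc$ be a hereditary class of set systems with linear primal and dual shatter functions. The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Cc$ has bounded strong odd chromatic number.
\item $\Cc$ has bounded semi-ladder index, and the oriented graphs $D$ with $\Sh(D)\in\Cc$ have bounded chromatic number.
\item $\Cc$ is piecewise laminar.
\item $\Cc$ has bounded semi-ladder index, 2VC dimension, and subchromatic number.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:graphs}
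Let $\Cc$ be a hereditary graph class of linear neighborhood complexity. The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Cc$ has bounded strong odd chromatic number.
\item $\Cc$ has bounded chromatic number and excludes a half-graph, a co-matching, and all graphs $\Sh(D)$ with $\chi(D)$ sufficiently large.
\item The graphs in $\Cc$ have proper colorings with boundedly many colors in which no induced four-vertex path is bicolored.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:graphs} applies to all hereditary classes of bounded twin-width or merge-width~\cite{BG}, and to all small hereditary classes~\cite{SZZ}. The shatter assumption in Theorem~\ref{thm:sets} cannot simply be dropped, and without it Pilipczuk's problem remains open; see Section~\ref{sec:concl}.

\medskip

The proofs have three steps. In Section~\ref{sec:covers} we show that a bipartite graph without long semi-ladders and without dense induced $1$-subdivisions can be covered by bicliques so that each vertex is in boundedly many of them. In Section~\ref{sec:one} we color these bicliques and prove Theorems~\ref{thm:sets} and~\ref{thm:graphs}. In Section~\ref{sec:main} we order the bicliques so that each reaches only boundedly many earlier ones along short \emph{induced} paths, and prove Theorem~\ref{thm:main}.

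The last step adapts generalized coloring numbers~\cite{KY}, admissibility~\cite{DvDom}, and hierarchical hub labelings~\cite{ADGW}. The second is modeled on Dvo\v{r}\'ak's description of bounded star chromatic number by forbidden subdivisions~\cite{DvForb}. Sparse encodings of dense graphs, built by induction on the size of ladders, were used by Gajarsk\'y et al.~\cite{GPT} for bounded twin-width. M\"ahlmann and Siebertz~\cite{MS} study sparse encodings of semi-ladder-free classes. These works concern monadically dependent classes, an assumption that is not available here.

\section{Preliminaries}\label{sec:prelims}

Within a proof, \emph{bounded} means bounded in terms of the parameters of the statement being proved.

\paragraph*{Graphs.} Graphs are finite and simple. An \emph{oriented graph} is an orientation of a graph. A graph class is \emph{hereditary} if it is closed under induced subgraphs. Bipartite graphs come with two \emph{sides} $A$ and $B$. The \emph{half-graph} and the \emph{co-matching} of order $n$ have sides $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, where $a_ib_j$ is an edge if and only if $i\leq j$, respectively $i\neq j$. A \emph{bicluster graph} is a disjoint union of complete bipartite graphs and isolated vertices.

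The \emph{$r$-subdivision} of a graph $F$ is obtained by subdividing each edge exactly $r$ times. We let $\sigma_r(G)$ be the maximum of $|E(F)|/|V(F)|$ over the graphs $F$ whose $r$-subdivision is an induced subgraph of $G$.

\paragraph*{Set systems.} We identify a set system $(U,\Ff)$ with its incidence graph, which has sides $A=U$ and $B=\Ff$. An \emph{induced subsystem} consists of some $W\subseteq U$ and the traces $F\cap W$ of some sets $F\in\Ff$. Hereditary classes and hereditary closures of set systems refer to this operation. The system $\Balls_d(G)$ consists of the radius-$d$ balls of $G$, and $\Balls_d(\Cc)=\{\Balls_d(G):G\in\Cc\}$.

A \emph{semi-ladder} of order $\ell$ consists of $a_1,\dots,a_\ell\in A$ and $b_1,\dots,b_\ell\in B$ such that $a_ib_i$ is never an edge and $a_ib_j$ is an edge whenever $i<j$. The largest order is the \emph{semi-ladder index}. By Ramsey's theorem, a long semi-ladder contains a large induced half-graph or co-matching. The \emph{2VC dimension} is the largest size of a set $W\subseteq U$ all of whose two-element subsets are traces on $W$. The \emph{subchromatic number} is the least number of colors in a coloring of $U$ such that, on each color class, the graph joining elements that share a set is a disjoint union of cliques.

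\begin{theorem}[{Pilipczuk~\cite[Theorem 1.3]{Pil}}]\label{thm:pil}
A hereditary class of set systems with bounded semi-ladder index, 2VC dimension, and subchromatic number has bounded strong odd chromatic number.
\end{theorem}

A class has \emph{linear primal shatter function} if every nonempty $W\subseteq U$ has $O(|W|)$ distinct traces. The \emph{dual} condition is obtained by exchanging $A$ and $B$. Together they imply that $\sigma_1$ is bounded on the incidence graphs. A graph class has \emph{linear neighborhood complexity} if its systems of open neighborhoods have linear primal shatter function. As these systems are self-dual, the dual condition then holds too.

\paragraph*{Flats.} A \emph{flat} of a bipartite graph is either the empty set or the common neighborhood of a nonempty set of vertices from one side. The \emph{height} $\hgt(G)$ is the largest number of nonempty flats in a chain. Taking common neighborhoods is an order-reversing bijection between the nonempty flats of the two sides, so either side gives the same height. Height does not increase in induced subgraphs, and the graphs of height at most $1$ are the bicluster graphs.

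Height and semi-ladder index differ by at most one. Indeed, a chain $X_1\subsetneq\dots\subsetneq X_t$ of nonempty flats gives a semi-ladder of order $t-1$: choose $a_i\in X_{i+1}\setminus X_i$ and $b_i$ with $X_i\subseteq N(b_i)\not\ni a_i$. Conversely, a semi-ladder of order $\ell$ gives the chain $\bigcap_{j\geq i}N(b_j)$, $2\leq i\leq \ell$.

\begin{lemma}\label{lem:height}
\begin{enumerate}[label=(\alph*),nosep]
\item A union of $k$ bipartite graphs with the same sides, each of height at most $h$, has height bounded in terms of $k$ and $h$.
\item Every nonempty subset of a side of $G$ has a nonempty subset of size at most $\hgt(G)+1$ with the same common neighborhood.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a semi-ladder in the union, color each pair $i<j$ by a graph containing $a_ib_j$, and apply Ramsey's theorem. For (b), start with one vertex and add vertices for as long as the common neighborhood shrinks.
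\end{proof}

\paragraph*{Laminar families and obstructions.} The next lemma uses the grouping argument of~\cite{Pil}.

\begin{lemma}\label{lem:laminar}
If a set system has a $t$-laminar coloring, then all its induced subsystems have strong odd chromatic number at most $t2^{t+1}$, semi-ladder index at most $t(t+1)$, 2VC dimension at most $2t$, and subchromatic number at most $t$.
\end{lemma}
\begin{proof}
The coloring stays $t$-laminar in induced subsystems. So it suffices to consider one color class $X$ with its laminar family. The maximal members are disjoint, which gives the bound on the subchromatic number. Two members cannot cross, so the 2VC dimension is at most $2$. In a semi-ladder, the sets $N(b_2),\dots,N(b_\ell)$ are distinct and contain $a_1$, so $\ell\leq t+1$.

We show by induction on the depth $t$ that $X$ can be partitioned into at most $2^{t+1}$ parts of odd size, each meeting every member in zero or an odd number of elements. This is clear for $t=0$. For $t\geq 1$, partition $X$ into \emph{blocks}: the maximal members and the remaining singletons. Apply induction to each block and the members properly contained in it, and number the resulting parts. For each $j\leq 2^t$, divide the blocks having a $j$th part into at most two groups of odd size, and unite the $j$th parts within each group.
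\end{proof}

\begin{lemma}\label{lem:obstructions}
As set systems, the half-graph of order $n$ and the co-matching of odd order $n$ have strong odd chromatic number $n$. If all induced subsystems of $\Sh(D)$ have strong odd $c$-colorings, then $\chi(D)\leq 3\cdot 2^c$.
\end{lemma}
\begin{proof}
If $F$ and $F\cup\{a\}$ are distinct sets of a system, then in a strong odd coloring the color of $a$ does not occur in $F$. This settles half-graphs. In a co-matching, a color class with at least two elements must have even size and must be the whole universe. This is impossible for odd $n$.

For each vertex $y$ of $D$ with an outgoing arc, choose one such arc $f_y$ and delete the element $a_{f_y}$. Take a strong odd $c$-coloring of the resulting subsystem, viewed as a coloring of the remaining arcs. Let $f$ be a remaining arc with tail $y$. The sets given by $b_{f_y}$ and $b_f$ differ only in $a_f$, so the color of $f$ does not occur on the remaining arcs entering $y$. Assigning to each vertex the set of colors entering it therefore properly colors the graph of remaining arcs. The chosen arcs form a graph of out-degree at most one, which is $3$-colorable.
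\end{proof}

\section{Biclique covers}\label{sec:covers}

A \emph{$K$-cover} of a bipartite graph $G$ is a family of complete bipartite subgraphs, called \emph{hubs}, such that each hub has an edge, each edge lies in a hub, and each vertex lies in at most $K$ hubs. The two parts of a hub are its \emph{shores}. The goal of this section is the following.

\begin{theorem}\label{thm:cover}
For all $h,\sigma$ there is $K$ such that every bipartite graph $G$ with $\hgt(G)\leq h$ and $\sigma_1(G)\leq\sigma$ has a $K$-cover.
\end{theorem}

The proof is an induction in which we use properties of graphs that already have a cover. We establish these first.

\paragraph*{Links.} Fix a cover. A \emph{link} is an induced path $v_0\dots v_k$ with $k\geq2$ such that
\begin{itemize}[nosep]
\item the first edge lies in exactly one hub $x$, and $x$ does not contain the second edge;
\item the last edge lies in exactly one hub $y$, and $y$ does not contain the last but one edge.
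\end{itemize}
Since the path is induced, $x$ meets it exactly in $\{v_0,v_1\}$ and $y$ exactly in $\{v_{k-1},v_k\}$. We call $x,y$ the \emph{end hubs} of the link. The other hubs containing an edge of the link are its \emph{inner hubs}.

\begin{lemma}\label{lem:links}
For all $K,L,\sigma$ there is $C$ with the following property. Let $G$ have a $K$-cover and satisfy $\sigma_r(G)\leq\sigma$ for $1\leq r<L$. Let $F$ be a graph whose vertices are hubs, and let each edge $xy$ of $F$ be represented by a link of length at most $L$ with end hubs $x,y$. Suppose that no inner hub of these links is a vertex of $F$, and no two of the links share an inner hub. Then $|E(F)|\leq C|V(F)|$.
\end{lemma}
\begin{proof}
Losing a factor of $L$, we may assume that all links have the same length $k$.

The incidence graph between vertices and shores has height at most $K$. Apply Lemma~\ref{lem:height} to the incidence graph between vertices and unions of at most $KL$ shores. We obtain, for each shore $S$, a nonempty subset $\beta(S)$ of bounded size, say at most $t$, such that any such union containing $\beta(S)$ contains $S$.

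Consider a link $v_0\dots v_k$ with first hub $x$, and let $S$ be the shore of $x$ containing $v_0$. For each $i\geq1$ and each hub other than $x$ containing $v_i$, take the shore of this hub opposite to $v_i$. None of these at most $KL$ shores contains $v_0$, so some $u\in\beta(S)$ avoids them all. Then $uv_1\dots v_k$ is again a link, with the same end hubs and inner hubs. We do the same at the other end. Thus we may assume that the two ends of every link lie in the sets $\beta(\cdot)$ of shores of the respective end hubs.

Now make the following independent uniform choices. Each $x\in V(F)$ picks a \emph{center} from the union of the sets $\beta(\cdot)$ of its two shores. Each hub picks a \emph{mark} from $\{*,A,B\}$. A hub that meets a link without containing any of its edges meets it in only one side of $G$. We say that a link \emph{survives} if
\begin{itemize}[nosep]
\item its two ends are the centers of the respective end hubs;
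\item its end hubs and inner hubs are marked $*$; and
\item every other hub meeting it is marked with the side in which it meets the link.
\end{itemize}
This has probability at least $p=(2t)^{-2}3^{-K(L+1)}$. Fix an outcome in which at least $p|E(F)|$ links survive, and let $F'\subseteq F$ be formed by the corresponding edges. We show that the surviving links form an induced $(k-1)$-subdivision of $F'$. This gives $p|E(F)|\leq\sigma|V(F)|$, as required.

Suppose that distinct surviving links $P,P'$ share a vertex $u$. A hub containing an edge of $P$ at $u$ is marked $*$ and meets $P'$, so it contains an edge of $P'$. Inner hubs are exclusive to one link, so it is an end hub of both links. If $u$ were an inner vertex of $P$, then $P$ and $P'$ would have the same two end hubs, which is impossible. So $u$ is an end of $P$ and likewise of $P'$, and it is the center of a common end hub.

Finally, let $uv$ be an edge of $G$ between vertices of surviving links, and let $z$ be a hub containing it. As $z$ meets surviving links on both sides, it is marked $*$. If $z$ is an inner hub of a surviving link, then it meets no other surviving link, so $uv$ is an edge of this link. Otherwise each surviving link meets $z$, if at all, in an end edge incident with the center of $z$. Then $uv$ is one of these edges.
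\end{proof}

A cover is \emph{minimal} if for every hub $x$ and vertex $v$ of $x$, some edge of $x$ at $v$ lies in no other hub. Any $K$-cover can be made minimal by deleting vertices from hubs and discarding edgeless hubs. The \emph{hub graph} joins two hubs if they share a vertex.

\begin{corollary}\label{cor:hubgraph}
For all $K,\sigma$ there is $w$ such that if $\sigma_1(G)\leq\sigma$, then the hub graph of any minimal $K$-cover of $G$ is $w$-degenerate. Moreover, the vertices of $B$ then have at most $2^wK|A|$ distinct nonempty neighborhoods.
\end{corollary}
\begin{proof}
If hubs $x,y$ share a vertex $v$, then minimality gives a link $uvu'$ with end hubs $x,y$ and no inner hubs. So Lemma~\ref{lem:links} applies to every subgraph of the hub graph. The neighborhood of a vertex is determined by its hubs, which form a clique in the hub graph. There are at most $K|A|$ hubs, and so at most $2^wK|A|$ nonempty cliques.
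\end{proof}

\paragraph*{Finding a cover.} We now prove the main result of the section.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $\sigma$. We prove the following more general statement. \emph{For every finite multiset $\{h_1,\dots,h_m\}$ of positive integers there is $K$ such that $G$ has a $K$-cover whenever $\sigma_1(G)\leq\sigma$ and $G$ is a union of spanning subgraphs $\Lambda_1,\dots,\Lambda_m$ with $\hgt(\Lambda_i)\leq h_i$.}

We use induction on the well-founded order of multisets in which an element may be replaced by finitely many smaller ones. If all $h_i$ equal $1$, then the components of the $\Lambda_i$ give an $m$-cover. So assume $h:=h_1\geq2$. Put $\Lambda=\Lambda_1$ and $G_0=\Lambda_2\cup\dots\cup\Lambda_m$. By Lemma~\ref{lem:height}, $\hgt(G_0)\leq h_0$ for a bounded $h_0$.

An edge of $\Lambda$ is \emph{private} if it is not in $G_0$, and its ends are then \emph{private neighbors}. A \emph{class} is a maximal set of vertices on one side with the same neighborhood in $\Lambda$. Note that flats of $\Lambda$ are unions of classes.

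A vertex $v\in Z\subseteq V(G)$ is \emph{$s$-light in $Z$} if there is a flat $X$ of $\Lambda$, either empty or properly contained in $N_\Lambda(v)$, such that the private neighbors of $v$ in $Z\setminus X$ meet at most $s$ classes. Let $s\geq 0$ be least such that every nonempty $Z$ has an $s$-light vertex. Starting from $Z=V(G)$, delete $s$-light vertices one at a time. This assigns to every vertex $v$ a flat $X(v)$ and a list of at most $s$ classes contained in $N_\Lambda(v)$.

Let $\Lambda_A$ join every $a\in A$ to $X(a)$, and let $\Lambda_B$ join every $b\in B$ to $X(b)$. Call an edge \emph{exceptional} if it joins a vertex to a class on its list. Every private edge lies in $\Lambda_A\cup\Lambda_B$ or is exceptional, as one sees by considering its end that was deleted first.

The nonempty flats of $\Lambda_B$ in $A$ are flats of $\Lambda$, each properly contained in some $N_\Lambda(b)$. Hence $\hgt(\Lambda_B)\leq h-1$, and likewise $\hgt(\Lambda_A)\leq h-1$. Joining every vertex of one side to the $j$th class on its list gives a bicluster graph, so the exceptional edges form a union of $2s$ graphs of height at most $1$. Thus we can replace $\Lambda$ by $2s+2$ graphs of height less than $h$, and the induction hypothesis completes the proof once we show the following.

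\begin{claim}
The number $s$ is bounded.
\end{claim}
\begin{claimproof}
Put $\lambda=\ln(8h)$ and $t=h_0+1$. We may assume $s>\lambda$. There is a nonempty set $Z$ with no $(s-1)$-light vertex. By symmetry, assume that $Z\cap B$ meets $n$ classes and $Z\cap A$ meets at most $n$ classes.

Let $B_1$ contain one vertex of $Z\cap B$ from each of these $n$ classes. For each class $P$ meeting $Z\cap A$, choose a set $P_0\subseteq P\cap Z$ of size at most $t$ with the same common neighborhood in $G_0$ as $P\cap Z$. A vertex with a private neighbor in $P\cap Z$ then has one in $P_0$. Let $A_1$ be the union of the sets $P_0$. We have $|A_1|\leq tn$, and there are at most $2stn$ exceptional edges between $A_1$ and $B_1$.

In each of $h$ independent rounds, select each set $P_0$ independently with probability $\lambda/s$. Let $A'$ be the union of all selected sets. Call $b\in B_1$ \emph{recovered} if the smallest flat of $\Lambda$ containing its private neighbors in $A'$ is $N_\Lambda(b)$.

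Let $X_i$ be the smallest flat of $\Lambda$ containing the private neighbors of $b$ selected in the first $i$ rounds, with $X_0=\emptyset$. If $X_i\neq N_\Lambda(b)$, then at least $s$ sets $P_0$ outside $X_i$ contain a private neighbor of $b$. In this case $X_{i+1}\supsetneq X_i$ with conditional probability at least $1-e^{-\lambda}$. Since $\hgt(\Lambda)\leq h$, the vertex $b$ is recovered with probability at least $1-he^{-\lambda}=7/8$.

By three applications of Markov's inequality, there is an outcome in which
\begin{itemize}[nosep]
\item at least $n/2$ vertices of $B_1$ are recovered;
\item at most $8h\lambda tn$ exceptional edges join $A'$ and $B_1$; and
\item $|A'|\leq 4h\lambda tn/s$.
\end{itemize}
So there is a set $B'$ of at least $n/4$ recovered vertices, each with at most $M=\lceil 32h\lambda t\rceil$ exceptional edges to $A'$.

The graph $G'=G[A'\cup B']$ is the union of $M$ star forests and the restrictions of $\Lambda_2,\dots,\Lambda_m$, $\Lambda_A$, $\Lambda_B$. The induction hypothesis gives it a $K'$-cover, where $K'$ is bounded and in particular \emph{does not depend on $s$}. By Corollary~\ref{cor:hubgraph}, the vertices of $B'$ have at most $C|A'|$ distinct neighborhoods in $G'$, for a bounded $C$.

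It remains to bound the size of a set $B''\subseteq B'$ of vertices with the same neighborhood $Y$ in $G'$. We cover $Y$ by \emph{pieces}, starting from the single piece $Y$. As long as there are a piece $Y'$ and a vertex $b\in B''$ with $Y'\not\subseteq N_\Lambda(b)$ and $Y'\not\subseteq N_{G_0}(b)$, we replace $Y'$ by $Y'\cap N_\Lambda(b)$ and $Y'\cap N_{G_0}(b)$. These two sets are nonempty and cover $Y'$. Each has a strictly larger common neighborhood than $Y'$ in one of $\Lambda$ and $G_0$, and no smaller one in the other. So the process ends with at most $2^{h+h_0}$ pieces.

For $b\in B''$, let $Y_b$ be the union of the final pieces not contained in $N_{G_0}(b)$. Then $Y_b\subseteq N_\Lambda(b)$, and $Y_b$ contains all private neighbors of $b$ in $A'$. As $b$ is recovered, $N_\Lambda(b)$ is the smallest flat of $\Lambda$ containing $Y_b$. The vertices of $B''$ lie in distinct classes, so the sets $Y_b$ are distinct, and $|B''|\leq C':=2^{2^{h+h_0}}$. Altogether,
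\[
n/4\leq |B'|\leq CC'|A'|\leq 4CC'h\lambda tn/s,
\]
which bounds $s$.
\end{claimproof}
This completes the induction.
\end{proof}

\section{Radius one}\label{sec:one}

A \emph{bicluster coloring} of a bipartite graph is a coloring in which each color class lies within one side and any two color classes induce a bicluster graph.

\begin{lemma}\label{lem:bicluster}
For all $h,\sigma,c$ there is $q$ with the following property. Let $G$ be bipartite with $\hgt(G)\leq h$ and $\sigma_1(G)\leq\sigma$. Suppose that $\chi(D)\leq c$ whenever $\Sh(D)$ is an induced subgraph of $G$ with all $a_e$ in $A$. Then $G$ has a bicluster coloring that is $q$-laminar for the system of open neighborhoods.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:cover}, $G$ has a minimal $K$-cover with $K$ bounded. By Corollary~\ref{cor:hubgraph}, the hubs can be ordered so that each has at most $w$ earlier neighbors in the hub graph, with $w$ bounded. We call these its \emph{parents} and number them. For an edge $e$, let $\mu(e)$ be the earliest hub containing $e$.

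A coloring $\gamma$ of the hubs is \emph{admissible} if every hub has a color different from those of its parents and grandparents. There is one with $1+w+w^2$ colors, and refinements of admissible colorings are admissible. Let $v$ be a vertex with hubs $x_1<\dots<x_k$. Its \emph{type} with respect to $\gamma$ consists of its side, the \emph{list} $\gamma(x_1),\dots,\gamma(x_k)$, and, for all $i<j$, the number of $x_i$ among the parents of $x_j$. The colors on a list are distinct. Hence:
\begin{equation}\label{eq:type}
\text{if vertices of the same type share a hub $x$, they lie in the same hubs earlier than $x$.}
\end{equation}

We write edges as $ab$ with $a\in A$ and $b\in B$. The \emph{rank} of $ab$ is the position of $\mu(ab)$ among the hubs of $a$. We say that $\gamma$ \emph{resolves} $ab$ if $\gamma(y)\neq\gamma(y')$ for all hubs $y\ni b$ and $y'\ni a$ that are both earlier than $\mu(ab)$.

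\begin{claim}\label{cl:first}
If an admissible $\gamma$ resolves $ab$, then $\gamma(\mu(ab))$ is the first color on the list of $a$ that also occurs on the list of $b$.
\end{claim}
\begin{claimproof}
Otherwise there are hubs $y'\ni a$ and $y\ni b$ of the same color with $y'<\mu(ab)$. If $y<\mu(ab)$, then $ab$ is not resolved. If $y\geq\mu(ab)$, then $y'$ is a parent or a grandparent of $y$.
\end{claimproof}

\begin{claim}
Some admissible coloring with boundedly many colors resolves all edges.
\end{claim}
\begin{claimproof}
Edges of rank $1$ are always resolved, and ranks do not exceed $K$. So let $\gamma$ be admissible and resolve all edges of rank less than $t$. Fix a type $\alpha$ in $A$ and a type $\beta$ in $B$. It suffices to refine $\gamma$ by a bounded factor so as to resolve the edges of rank $t$ between these types; we then take the common refinement over all pairs $\alpha,\beta$.

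Assume that there is such an edge. For each hub that occurs as $\mu(e)$ for such an edge, select one such edge $e=a_eb_e$, and let $E$ be the set of selected edges. The hubs $\mu(e)$, $e\in E$, are distinct and have the same color, so the vertices $a_e,b_e$ are all distinct. By~\eqref{eq:type}, it is enough to resolve the edges in $E$.

Let $j$ be the first color on the list of $\alpha$ that occurs on the list of $\beta$. If it is in position $t$, then $\gamma$ already resolves $E$. So assume that its position is less than $t$. For a vertex $v$ of type $\alpha$ or $\beta$, let $z(v)$ be its hub of color $j$. Since $z(a_e)<\mu(e)$, we have $z(a_e)\neq z(b_e)$ for $e\in E$.

Let $H$ be the graph on $E$ in which distinct $e,f$ are adjacent if $a_eb_f$ or $a_fb_e$ is an edge of $G$. We show that $\chi(H)\leq(2K+1)c$. Consider an edge $a_eb_f$ with $e\neq f$.
\begin{itemize}[nosep]
\item It does not have rank $t$. Otherwise $b_f$ would lie in $\mu(e)$, which has the color of $\mu(f)$, so $\mu(e)=\mu(f)$.
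\item If its rank is less than $t$, then $z(a_e)=z(b_f)$ by Claim~\ref{cl:first}.
\item If its rank is more than $t$, then $\mu(a_eb_f)$ determines $\mu(e)$, and hence $e$, by~\eqref{eq:type}. So for each $f$ there are at most $K$ such edges.
\end{itemize}
The pairs of the last kind form a $2K$-degenerate graph. So we can partition $E$ into $2K+1$ sets, none of which contains such a pair. Within one such set $E'$, the vertices $a_e$ and $b_f$ are adjacent exactly when $e=f$ or $z(a_e)=z(b_f)$.

Regard each $e\in E'$ as an arc from $z(b_e)$ to $z(a_e)$. Keeping one arc for each adjacent pair of hubs gives an oriented graph $D$ such that $\Sh(D)$ is an induced subgraph of $G$. Thus $\chi(D)\leq c$. Giving each $e\in E'$ the color of its tail properly colors $H[E']$. This proves the bound on $\chi(H)$.

Let $\psi$ be a proper coloring of $H$ with $(2K+1)c$ colors. For each hub $y$ put
\[
\Psi(y)=\{\psi(f): f\in E,\ b_f\in y\}.
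\]
Let $e\in E$, and let $y\ni b_e$ and $y'\ni a_e$ be earlier than $\mu(e)$. Then $\psi(e)\in\Psi(y)$. If $b_f\in y'$, then $a_eb_f$ is an edge, and $f\neq e$ because $y'<\mu(e)$; so $\psi(f)\neq\psi(e)$. Thus $\psi(e)\notin\Psi(y')$, and the refinement $(\gamma,\Psi)$ resolves $e$.
\end{claimproof}

Take a coloring that resolves all edges, and color the vertices by their types. Consider a type in $A$ and a type in $B$ with an edge between them. By Claim~\ref{cl:first}, there is a color $j$ such that vertices of these types are adjacent exactly when they share a hub of color $j$. Hubs of one color are disjoint, so we have a bicluster coloring. Moreover, each nonempty trace of a neighborhood on a color class $X$ equals $X\cap V(x)$ for some hub $x$. By~\eqref{eq:type}, these sets form a laminar family of depth at most $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Lemma~\ref{lem:obstructions} gives (i)$\Rightarrow$(ii). Lemma~\ref{lem:bicluster}, applied to the incidence graphs, gives (ii)$\Rightarrow$(iii). Lemma~\ref{lem:laminar} gives (iii)$\Rightarrow$(iv), and Theorem~\ref{thm:pil} gives (iv)$\Rightarrow$(i).
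\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Lemma~\ref{lem:obstructions} gives (i)$\Rightarrow$(ii).

Assume (ii). Let $G\in\Cc$, and let $\phi$ be a proper coloring of $G$ with boundedly many colors. Let $G'$ have sides $V(G)\times\{0\}$ and $V(G)\times\{1\}$, with $(u,0)$ adjacent to $(v,1)$ when $uv\in E(G)$. Linear neighborhood complexity bounds $\sigma_1(G')$.

Given a long semi-ladder in $G'$, pass to a long subsequence on which $(\phi(a_i),\phi(b_i))$ is constant. It lies between two distinct color classes of $G$, and so yields a large induced half-graph or co-matching in $G$. Similarly, given an induced $\Sh(D)$ in $G'$, partition the arcs according to $(\phi(a_e),\phi(b_e))$. Each part $D'$ gives an induced $\Sh(D')$ in $G$, and $\chi(D)$ is at most the product of the numbers $\chi(D')$.

Hence Lemma~\ref{lem:bicluster} applies to $G'$ and gives a coloring $\tau$. Color $v\in V(G)$ by $(\phi(v),\tau(v,0),\tau(v,1))$. This coloring witnesses~(iii). Applying Lemma~\ref{lem:laminar} to each of its color classes, with disjoint palettes, gives~(i).

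Finally, assume (iii). A large half-graph or co-matching contains one of order $3$ with monochromatic sides, and hence a bicolored induced four-vertex path. If $\chi(D)$ is large, then partitioning the arcs by the colors of $a_e$ and $b_e$ leaves a part that is not bipartite. This part contains arcs $e,f$ with $\mathrm{head}(e)=\mathrm{tail}(f)$, and $b_ea_eb_fa_f$ is a bicolored induced path in $\Sh(D)$. So (ii) holds.
\end{proof}

\section{Main proof}\label{sec:main}

We first check that Lemma~\ref{lem:bicluster} applies to the classes in Theorem~\ref{thm:main}(ii).

\begin{lemma}\label{lem:shift}
The chromatic number of an oriented graph $D$ is bounded in terms of $\sigma_1(\Sh(D))$ and $\sigma_2(\Sh(D))$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of vertices of $D$ with both an incoming and an outgoing arc. The other vertices can be colored with two colors. The graph $\Sh(D)$ has a $2$-cover consisting of the edges $a_eb_e$ and, for each $y\in Y$, the biclique $x_y$ between $\{a_e:\mathrm{head}(e)=y\}$ and $\{b_f:\mathrm{tail}(f)=y\}$.

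Let $e$ be an arc from $y\in Y$ to $y'\in Y$. Choose an arc $f$ entering $y$ and an arc $g$ leaving $y'$; as $D$ is oriented, $f\neq g$. Then $a_fb_ea_eb_g$ is a link with end hubs $x_y,x_{y'}$, whose only inner hub is $a_eb_e$. By Lemma~\ref{lem:links}, $D[Y]$ has bounded degeneracy.
\end{proof}

\paragraph*{Ordering the hubs.} Fix a bicluster coloring of $G$ with $q$ colors. From now on, the hubs are the components, with at least one edge, of the subgraphs induced by two color classes. They form a $q$-cover in which each edge lies in exactly one hub. Note also that
\begin{equation}\label{eq:apart}
\text{no edge of $G$ joins vertices of two distinct hubs with the same pair of colors.}
\end{equation}

Given $L\geq4$ and an order of the hubs, let $R(x)$ be the set of hubs $y$ with the following property: some connected induced subgraph of $G$ on at most $L$ vertices has an edge in $x$, and $y$ is the earliest hub containing one of its edges. In particular, $y\leq x$.

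\begin{lemma}\label{lem:order}
For all $q,\sigma$ and $L\geq4$ there is $w$ such that if $\sigma_r(G)\leq\sigma$ for $1\leq r<L$, then the hubs have an order with $|R(x)|\leq w$ for every hub $x$.
\end{lemma}
\begin{proof}
All paths in this proof have length at most $L$. For a set $S$ of hubs and $x\in S$, an \emph{$S$-fan at $x$} is a family of links from $x$ to distinct hubs of $S$, whose sets of inner hubs are pairwise disjoint and avoid $S$.

\begin{claim}
There is a bounded $k$ such that every nonempty $S$ contains a hub with no $S$-fan of size $k$.
\end{claim}
\begin{claimproof}
Suppose each $x\in S$ has an $S$-fan of size $k$. Let $C$ be given by Lemma~\ref{lem:links}. Starting with $T_0=S$, we maintain a set $T_i\supseteq S$ and a $T_i$-fan at each $x\in S$.

In round $i$, choose a maximal family $\mathcal M$ of current links with distinct pairs of end hubs and pairwise disjoint sets of inner hubs. Then $|\mathcal M|\leq C|T_i|$. Add the inner hubs of $\mathcal M$ to $T_i$ to obtain $T_{i+1}$, so that $|T_{i+1}|\leq(1+CL)|T_i|$. Discard the at most $2|\mathcal M|$ links whose pair of end hubs occurs in $\mathcal M$. By maximality, every other link has an inner hub in $T_{i+1}$. Truncate it just after the first edge lying in such a hub. This gives $T_{i+1}$-fans consisting of strictly shorter links.

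After $L$ rounds no links remain. Hence $k|S|\leq 2C\sum_{i<L}(1+CL)^i|S|$.
\end{claimproof}

Order the hubs from last to first by repeatedly removing a hub given by the claim. Then no hub $z$ has a $\{y:y\leq z\}$-fan of size $k$.

Say that $y<x$ is \emph{directly reachable} from $x$ if some induced path has its first edge in $x$, its last edge in $y$, and all other edges in hubs that are at least $x$. We show that only boundedly many hubs are directly reachable from $x$. For each of them fix a path, and consider the set of hubs of its edges other than the last.

If there are too many paths, then by the sunflower lemma $kL$ of these sets form a sunflower, possibly with empty petals. Its kernel contains $x$. On each of these paths take the last edge whose hub is in the kernel. For $k$ of the paths, this is the same hub $z\geq x$. Follow each of these $k$ paths from that edge up to the first edge whose hub is earlier than $z$. The resulting links have inner hubs later than $z$, taken from distinct petals. Their final hubs are distinct, since each is in a petal or is the final hub of the original path. This is a forbidden fan at $z$.

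Let $R_0(x)$ be the set of hubs $y$ for which some induced path has its first edge in $x$, its last edge in $y$, and all edges in hubs that are at least $y$. Following the successive minima along the path, we reach $y$ from $x$ by at most $L$ steps of direct reachability. So $|R_0(x)|$ is bounded.

Now let $y\in R(x)\setminus\{x\}$. In a subgraph witnessing this, take edges $uu'$ in $x$ and $vv'$ in $y$ and a shortest path between them, say from $u$ to $v$. Since $G$ is bipartite, $u'u\dots vv'$ is an induced path unless $uv$ and $u'v'$ are both edges. If it is induced, then $y\in R_0(x)$.

Otherwise, let $S$ be the shore of $x$ containing $u'$, and $S'$ the shore of $y$ containing $v'$. If some $p\in S$ and $p'\in S'$ are nonadjacent, then the induced path $puvp'$ shows that $y\in R_0(x)$. If not, then $S$ is complete to $S'$. Both sets are monochromatic, so one hub $m$ contains $S\cup S'$. As $m$ contains $u'v'$, we have $m\geq y$, and the path $u'v'v$ shows that $y\in R_0(m)$. At most $2q$ hubs contain a shore of $x$. Hence $|R(x)|$ is bounded.
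\end{proof}

\paragraph*{Laminar balls.} The next lemma is the core of the implication (ii)$\Rightarrow$(iii).

\begin{lemma}\label{lem:balls}
For all $q,\sigma$ and $d\geq1$ there is $t$ such that if $G$ has a bicluster coloring with $q$ colors and $\sigma_r(G)\leq\sigma$ for $1\leq r\leq 3d$, then $\Balls_d(G)$ has a $t$-laminar coloring.
\end{lemma}
\begin{proof}
Order the hubs by Lemma~\ref{lem:order} with $L=3d+1$. Take a coloring $\gamma$ of the hubs with boundedly many colors such that $\gamma(x)$ determines the two vertex colors of $x$, and $\gamma(y)\neq\gamma(x)$ for $y\in R(x)\setminus\{x\}$. Number the elements of each set $R(x)$. For a walk $Q$, we write $Q_i$ for its vertex after $i$ steps.

Let $\delta(a,x)$ be the distance from a vertex $a$ to a hub $x$. When it is finite, the closest vertices of $x$ lie in one shore. All vertices of the other, \emph{far}, shore are at distance exactly $\delta(a,x)+1$ from $a$. A shortest walk from $a$ to $b$ that uses an edge of $x$ has length
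\begin{equation}\label{eq:through}
\delta(a,x)+\delta(b,x)+\varepsilon,
\end{equation}
where $\varepsilon\in\{1,2\}$ is determined by the requirement that this length be even exactly when $a$ and $b$ are on the same side.

An \emph{$x$-route from $a$} is a shortest path $P$ from $a$ to a vertex $v$ of the far shore of $x$ such that $P$ has length at most $d$, its last edge is in $x$, and \emph{every} shortest path from $a$ to $v$ uses only hubs that are at least $x$. Routes have the following property.
\begin{enumerate}[label=(R)]
\item If $P$ is an $x$-route from $a$ and $Q$ is any walk from $a$, then every edge $P_iQ_j$ with $j<i$ lies in a hub that is at least $x$.
\end{enumerate}
Indeed, following $Q$ to $Q_j$, crossing this edge, and continuing along $P$ gives a shortest path to $v$.

Let $W(a)$ be the set of hubs $x$ for which there is an $x$-route from $a$. Each such $x$ belongs to $R(z)$, where $z$ is the hub of the first edge of the route. So $|W(a)|$ is bounded.

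If $y<x$ are both in $W(a)$, then $y\in R(x)$. To see this, take an $x$-route $P$ and a $y$-route $P'$ from $a$. Both are induced paths. An edge $P_iP'_j$ has $i\neq j$ by parity, so by~(R) its hub is at least $y$. Thus $G[V(P)\cup V(P')]$ is a witness.

Let $W(a)=\{x_1<\dots<x_k\}$. The \emph{type} of $a$ consists of its side, the list of pairs $(\gamma(x_i),\delta(a,x_i))$, and, for all $i<j$, the number of $x_i$ in $R(x_j)$. There are boundedly many types, and the colors $\gamma(x_i)$ are distinct. Fix the set $X$ of vertices of one type, and put
\[
X_x=\{a\in X:x\in W(a)\}.
\]
The value $\delta(a,x)$ is constant on $X_x$. If $y<x$ and $X_x\cap X_y\neq\emptyset$, then the numbers recorded in the type give $X_x\subseteq X_y$. So the sets $X_x$ and the singletons form a laminar family of bounded depth. We show that every nonempty trace on $X$ of a ball of radius $d$ belongs to this family.

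Call a walk \emph{short} if its length is between $1$ and $d$. If there is a short walk from $a$ to $b$, let $m(a,b)$ be the earliest hub used by any such walk. Then
\begin{equation}\label{eq:common}
m(a,b)\in W(a)\cap W(b).
\end{equation}
Indeed, put $x=m(a,b)$ and take a short walk using an edge of $x$. Let $v$ be the end of this edge in the shore far from $a$. We may replace the part of the walk up to $v$ by any shortest path from $a$ to $v$, and the walk stays short. So all these paths use only hubs that are at least $x$. One of them ends with an edge of $x$, and it is an $x$-route. The same argument applies to $b$.

\begin{claim}\label{cl:samehub}
If $a,a'\in X$ both have short walks to $b$, then $m(a,b)=m(a',b)$.
\end{claim}
\begin{claimproof}
Suppose that $x':=m(a',b)$ is earlier than $x:=m(a,b)$. By~\eqref{eq:common}, $x'\in W(a')\cap W(b)$. As $a$ and $a'$ have the same type, there is $y\in W(a)$ with $\gamma(y)=\gamma(x')$ and $\delta(a,y)=\delta(a',x')$. If $y=x'$, then~\eqref{eq:through} gives a short walk from $a$ to $b$ through $x'$, contrary to the choice of $x$. Hence $y\neq x'$.

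Let $P$ be a $y$-route from $a$, let $P'$ be an $x'$-route from $b$, and let $Q$ be a short walk from $a$ to $b$. Their vertices induce a connected subgraph $H$ on at most $L$ vertices, with an edge in $y$ and an edge in $x'$. We show that the hub of every edge of $H$ is at least $\min(y,x')$.
\begin{itemize}
\item This is clear for edges within $P$ or within $P'$, as routes are induced. An edge between two vertices of $Q$ lies on a short walk from $a$ to $b$, so its hub is at least $x$.
\item Consider an edge $P_iQ_j$. By parity, $i\neq j$. If $j<i$, its hub is at least $y$ by~(R). If $i<j$, it lies on a short walk from $a$ to $b$, so its hub is at least $x$. Edges between $P'$ and $Q$ are treated in the same way, with $Q$ reversed.
\item An edge $P_iP'_j$ lies on a walk from $a$ to $b$ of length $i+j+1$. If this walk is short, the hub is at least $x$. Suppose it is not. The shortest walk from $a'$ to $b$ through $x'$ is short, has length of the same parity as $i+j+1$, and by~\eqref{eq:through} has length at least $\delta(a,y)+\delta(b,x')+1$. Therefore
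\[
i+j+1\geq\delta(a,y)+\delta(b,x')+3.
\]
This forces $P_i$ and $P'_j$ to be the last vertices of the two routes. So the edge joins $y$ to $x'$. These hubs are distinct and have the same pair of vertex colors, which contradicts~\eqref{eq:apart}.
\end{itemize}
Thus the earlier of $y$ and $x'$ belongs to the set $R(\cdot)$ of the later one. This contradicts $\gamma(y)=\gamma(x')$.
\end{claimproof}

Fix a vertex $b$. If no vertex of $X$ has a short walk to $b$, then the ball around $b$ meets $X$ in a subset of $\{b\}$. Otherwise, by Claim~\ref{cl:samehub} and~\eqref{eq:common}, all such vertices lie in a single set $X_x$. Conversely, by~\eqref{eq:through}, every vertex of $X_x$ has a short walk to $b$. If $b\in X$, then these walks have even length, so $d\geq 2$ and $b$ has a short walk to itself. In either case the trace of the ball on $X$ is $X_x$. So coloring by types is $t$-laminar for a bounded $t$.
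\end{proof}

\paragraph*{Completing the proof.} We need one more known fact, due to Dvo\v{r}\'ak~\cite{DvForb}; see~\cite[Theorem 1]{DOW} for a quantitative strengthening. For every $c$, every graph of sufficiently large average degree contains, as a subgraph, the $1$-subdivision of a graph with chromatic number at least $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii). Then the height and each $\sigma_r$ are bounded on $\Cc$. By Lemmas~\ref{lem:shift} and~\ref{lem:bicluster}, the graphs of $\Cc$ have bicluster colorings with boundedly many colors. Lemma~\ref{lem:balls} gives (iii), the case $d=0$ being trivial. Lemma~\ref{lem:laminar} gives (iii)$\Rightarrow$(iv). For (iv)$\Rightarrow$(i), apply Theorem~\ref{thm:pil} to the subsystems induced by the two sides, using disjoint palettes.

Assume (i). The case $d=1$ and Lemma~\ref{lem:obstructions} exclude large half-graphs and co-matchings. Suppose that for some $r\geq1$, the class $\Cc$ contains $r$-subdivisions of graphs of arbitrarily large average degree. By Dvo\v{r}\'ak's result and heredity, it contains the $(2r+1)$-subdivisions of graphs $J$ of arbitrarily large chromatic number. Put $d=r+1$, and let $\phi$ be a proper coloring of such a subdivision that is strong odd on the balls of radius $d$.

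An edge $uv$ of $J$ corresponds to a path $P$ of length $2d$. The ball around the middle vertex of $P$ is $V(P)$. The ball around the next vertex towards $u$ is $(V(P)\setminus\{v\})\cup N(u)$. Both balls contain $u$, and no vertex of $N(u)$ has color $\phi(u)$. If $\phi(u)=\phi(v)$, then this color occurs in the two balls in positive numbers that differ by one, which is impossible. So $\phi$ properly colors $J$ and uses at least $\chi(J)$ colors. This contradicts (i), and proves (ii).
\end{proof}

\section{Conclusions}\label{sec:concl}

In both settings we considered, strong odd colorings with boundedly many colors exist for a single reason: after a bounded partition of the universe, the sets become laminar. Parity enters the constructions only in Lemma~\ref{lem:laminar}. Using at most $m$ groups of size $1\bmod m$ there gives colorings in which all nonzero counts are $1\bmod m$, for any fixed $m\geq 2$. We made no attempt to optimize the constants, and the induction in Theorem~\ref{thm:cover} makes them very large.

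Three examples mark the limits of the results.
\begin{itemize}
\item The system $\Sh(D)$ and its dual have at most $2n+1$ traces on any $n$ elements. The graph $\Sh(D)$ is a union of two bicluster graphs, so it has bounded semi-ladder index. Hence the necessary conditions noted in~\cite{Pil} are not sufficient, even with linear shatter functions, and the last obstruction in Theorems~\ref{thm:sets} and~\ref{thm:graphs} is needed.
\item Consider the rows and columns of an $n\times n$ grid. Every induced subsystem has a strong odd $4$-coloring, by Pyber's theorem~\cite{Pyb} that the edges of a simple graph can be partitioned into four subgraphs with all nonzero degrees odd. Yet the subchromatic number is at least $n/2$, because the color classes must be star forests in $K_{n,n}$. So bounded subchromatic number is not necessary in general. Here the dual shatter function is quadratic.
\item Take the $3$-subdivision of $K_n$, number the inner vertices of each subdivided edge $1,2,3$, and join all vertices numbered $1$ to all vertices numbered $3$. The hereditary closure of these graphs has bounded chromatic number and satisfies condition~(ii) of Theorem~\ref{thm:main}. But the balls of radius $2$ have unbounded 2VC dimension. So Theorem~\ref{thm:main} does not extend verbatim to graphs that are not bipartite.
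\end{itemize}

It remains open to characterize bounded strong odd chromatic number for all hereditary classes of set systems. We do not know the answer even to the following question. If a hereditary class of set systems with sets of size at most three has bounded strong odd chromatic number, can its members be colored with boundedly many colors so that no three-element set is monochromatic?

\end{document}
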